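\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\SY}{\mathcal S}
\newcommand{\vac}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

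\title{Quantum Borcherds algebras and lattice quantum vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1999 Borcherds asked whether Kang's quantized generalized Kac--Moody
algebras are related to quantum vertex algebras. For every symmetric even
Borcherds--Cartan matrix, we construct an $\hbar$-adic quantum vertex algebra
with a $\phi$-coordinated module on which zero modes of vertex operators form a
faithful representation of Kang's algebra. For the monster Lie algebra, the
module is $(V^\natural\ot V_\Lambda)[[\hbar]]$ with $\Lambda$ a lattice of rank
five, and the representation is Monster-equivariant. We also show that the
quantum fake monster algebra has no action, and the quantum monster algebra has
no Monster-equivariant action, on the weight-one spaces used by Borcherds, or on
the Lie algebras themselves, extending the action of the Cartan subalgebra.
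\end{abstract}
\maketitle

\section{Introduction}

The best known generalized Kac--Moody algebras (Borcherds algebras) come from
vertex algebras. The fake monster Lie algebra is a subquotient of the weight-one
space of the lattice vertex algebra $V_{II_{25,1}}$ (see \cite{B2}). The monster
Lie algebra $\m$ is obtained in the same way from $V^\natural\ot V_{II_{1,1}}$,
where $V^\natural$ is the moonshine module (see \cite{B3}, \cite{FLM}). For a
Borcherds algebra $\g$, Kang \cite{Kang} defined a quantized enveloping algebra
$U_\hbar(\g)$ by generators and relations, and Borcherds
\cite[Problem 5.2]{B4} asked whether such algebras are related to quantum vertex
algebras. When all simple roots are real and the Cartan matrix is symmetric,
vertex operator representations were constructed by Frenkel and Jing \cite{FJ}
and by Jing \cite{J}. In types $A,D,E$ they were associated with quantum vertex
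algebras in \cite{JKLT2}. To our knowledge, the problem has remained open in the
presence of imaginary simple roots, and in particular for $\m$.

In this paper, we answer the question affirmatively for all symmetric even
Borcherds--Cartan matrices. We construct an $\hbar$-adic quantum vertex algebra
$\V$ and a $\phi$-coordinated $\V$-module on which explicit zero modes generate
an algebra isomorphic to $U_\hbar(\g)$ (Theorem \ref{main} and Corollary
\ref{all}). For $\m$, the module can be taken to be
$(V^\natural\ot V_\Lambda)[[\hbar]]$ with $\Lambda=II_{2,2}\oplus A_1$,
compatibly with the Monster group $\M$ (Corollary \ref{monster}). This is larger
than Borcherds's vertex algebra, and we show that his two constructions do not
quantize as they stand (Theorems \ref{nofake} and \ref{nomonster}). For $\m$ the
negative result assumes $\M$-equivariance, and it comes down to the inequality
\[
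196883\cdot 22083893872>4252678690329942 .
\]
We do not treat non-symmetric matrices.

There are two difficulties in the construction. First, the Heisenberg algebra
has to realize the matrix of quantum integers $[a_{ij}]$, whose rank can be much
larger than that of $(a_{ij})$. For $\m$ the rank stays equal to two, by the
addition formula for $\sinh$. Second, the two Frenkel--Jing operators of an
imaginary root have zeros where those of a real root have poles, so they commute.
We remove the zeros by applying a differential operator to one of them. The
missing pole is then supplied by a pair of auxiliary fields whose commutator is
a delta function. For $\m$, we build these fields from the vertex operators of
$V^\natural$ and a lattice of rank three.

The lattice factor of $\V$ is defined by Borcherds's bicharacter construction
(\cite{B4}, see also \cite{AB}). It is a deformation of a lattice vertex algebra
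by annihilation operators, of the kind introduced in \cite{JKLT1} and extended
to degenerate lattices by Kong and Li \cite{KL}.

Section 2 collects the facts we need about quantum vertex algebras, and Section 3
those about $U_\hbar(\g)$. The construction is carried out in Section 4, and the
two obstructions are proved in Section 5.

Vector spaces are over $\C$, and $q=e^\hbar$. We write
$[a]=(q^a-q^{-a})/(q-q^{-1})$, $\theta=z\,\partial/\partial z$ and
$\delta(z)=\sum_{k\in\Z}z^k$. The modes of a vertex operator are defined by
$Y(a,x)=\sum_k a_{(k)}x^{-k-1}$, and coproducts are written
$\Delta a=\sum a'\ot a''$. A vertex algebra is called \emph{irreducible} if it is
irreducible as a module over itself.

\section{Quantum vertex algebras and $\phi$-coordinated modules}

In this section, we recall the definitions and the bicharacter construction, and
we prove a faithfulness lemma.

\subsection{Definitions}
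An \emph{$\hbar$-adic quantum vertex algebra} (see \cite{EK}, \cite{Li2}) is a
space $\V=V[[\hbar]]$ with a vacuum $\vac$ and a vertex operator map $Y$, which
satisfy the vacuum axioms and weak associativity modulo every power of $\hbar$,
together with a $\C[[\hbar]]$-linear map
\[
\SY(x):(V\ot V)[[\hbar]]\to (V\ot V\ot\C((x)))[[\hbar]]
\]
subject to the following conditions. If
$\SY(x)(b\ot a)=\sum b_s\ot a_s\ot f_s(x)$, then modulo any power of $\hbar$,
\[
(x_1-x_2)^k\Big(Y(a,x_1)Y(b,x_2)-\sum f_s(x_2-x_1)Y(b_s,x_2)Y(a_s,x_1)\Big)=0
\]
for large $k$ ($\SY$-locality). Moreover, with $Dv=v_{(-2)}\vac$,
\begin{gather*}
\SY^{12}(x)\SY^{13}(x+y)\SY^{23}(y)=\SY^{23}(y)\SY^{13}(x+y)\SY^{12}(x),
\qquad \SY^{21}(x)\SY(-x)=1,\\
[D\ot1,\SY(x)]=-\partial_x\SY(x),\qquad
\SY(x)(Y(y)\ot1)=(Y(y)\ot1)\SY^{23}(x)\SY^{13}(x+y).
\end{gather*}
In all our examples $\SY(x)\equiv1 \bmod\hbar$, so that $\V/\hbar\V$ is an
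ordinary vertex algebra, as is required in \cite{EK}.

A \emph{$\phi$-coordinated $\V$-module} (see \cite{Li3}, \cite{JKLT2}) is a space
$\W=W[[\hbar]]$ with a $\C[[\hbar]]$-linear map
$Y_\W(\cdot,z):\V\to\Hom(W,W((z)))[[\hbar]]$ such that $Y_\W(\vac,z)=1$ and the
following holds. For $a,b\in\V$, modulo any power of $\hbar$ and for large $k$,
the series $(z-w)^kY_\W(a,z)Y_\W(b,w)$ lies in $\Hom(W,W((z,w)))[[\hbar]]$, and
\begin{equation}\label{phi}
\big((z-w)^kY_\W(a,z)Y_\W(b,w)\big)\big|_{z=we^x}=(we^x-w)^kY_\W(Y(a,x)b,w).
\end{equation}
The \emph{zero mode} $o(a)$ is the constant term of $Y_\W(a,z)$.

\begin{ex}\label{zhu}
Let $N$ be a $\Z$-graded vertex algebra with degree operator $d$. Then
$Y(e^{xd}a,e^x-1)$ defines a second vertex algebra structure $N^\phi$ on $N$, and
$N$ is a $\phi$-coordinated $N^\phi$-module under $a(z):=Y(z^da,z)$ (see
\cite{Z}, \cite{Li4}).
\end{ex}

\subsection{Bicharacters}
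Let $B$ be a commutative and cocommutative Hopf algebra, and let $D$ be a
derivation of $B$ which is also a coderivation. A \emph{bicharacter} is a
bilinear map $r:B\times B\to\C((x))[[\hbar]]$ such that $r(1,\cdot)$ and
$r(\cdot,1)$ equal the counit and
\begin{gather*}
r(ab,c)=\sum r(a,c')r(b,c''),\qquad r(a,bc)=\sum r(a',b)r(a'',c),\\
r(Da,b)=\partial_xr(a,b)=-r(a,Db).
\end{gather*}
Bicharacters form an abelian group under convolution. The next result is due to
Borcherds \cite[Theorem 4.2]{B4}. We include the verification because his axioms
differ from those above.

\begin{prop}\label{bichar}
Let $r$ be a bicharacter, and set
\[
\tilde r(b,a)(x)=\sum r(a',b')(-x)\,r^{-1}(b'',a'')(x).
\]
Then $B[[\hbar]]$ is an $\hbar$-adic quantum vertex algebra with
\[
Y(a,x)b=\sum r(a',b')(x)\,(e^{xD}a'')b'',\qquad
\SY(x)(b\ot a)=\sum b'\ot a'\ot\tilde r(b'',a'')(x).
\]
\end{prop}

\begin{proof}
The vacuum axioms are clear. For $a,b,c\in B$, let $R(x_0,x_1,x_2)$ denote
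\[
\sum r(a',b')(x_0)\,r(a'',c')(x_1)\,r(b'',c'')(x_2)\,
(e^{x_1D}a''')(e^{x_2D}b''')c''',
\]
an element of $B((x_0,x_1,x_2))[[\hbar]]$. The bicharacter identities give
\begin{align*}
Y(a,x_1)Y(b,x_2)c&=R(x_1-x_2,x_1,x_2),\\
Y(Y(a,x_0)b,x_2)c&=R(x_0,x_2+x_0,x_2).
\end{align*}
Weak associativity follows. So does $\SY$-locality, because the convolution of
$\tilde r(b,a)(x)$ with $r(b,a)(x)$ is $r(a,b)(-x)$. By cocommutativity the
operators $\SY^{ij}$ commute with each other, which gives the Yang--Baxter
equation. Unitarity is immediate from the definition of $\tilde r$. Finally,
$\tilde r$ is a bicharacter, so $\tilde r(Db,a)=\partial_x\tilde r(b,a)$ and
\[
\tilde r\big((e^{yD}a)b,c\big)(x)=\sum\tilde r(a,c')(x+y)\,\tilde r(b,c'')(x).
\]
These two identities give the last two axioms.
\end{proof}

\subsection{Derivations}
The first step in the following proof is known (see \cite{Li1}), and the second
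is a standard Hopf algebra argument (cf.\ \cite{DRY}).

\begin{lem}\label{faithful}
Let $V$ be an irreducible vertex algebra of countable dimension. If a Lie algebra
$\g$ acts faithfully on $V$ by derivations, then $U(\g)$ acts faithfully on $V$.
\end{lem}

\begin{proof}
We first show that $Y(x):V\ot V\to V((x))$ is injective. Suppose that
$\sum_{k=1}^nY(a_k,x)b_k=0$ with the $b_k$ linearly independent. By locality, the
tuples $(c_k)$ with $\sum Y(a_k,x)c_k=0$ form a submodule of $V^{\oplus n}$. Since
$V$ is irreducible of countable dimension, $\End_VV=\C$. By the density theorem,
this submodule contains $(\vac,0,\dots,0)$. Hence $a_1=0$, and likewise all
$a_k=0$.

Let $U_p$ denote the PBW filtration of $U(\g)$, and suppose that
$0\ne u\in U_p$ annihilates $V$, with $p$ minimal. The counit vanishes on $u$,
since $u\vac=0$. From $uY(a,x)b=\sum Y(u'a,x)u''b$ we see that $\Delta u$
annihilates $V\ot V$. So does $\Delta u-u\ot1-1\ot u$, which lies in
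$U_{p-1}\ot U_{p-1}$ and is therefore zero by minimality. Thus $u$ is primitive,
that is, $u\in\g$. This is a contradiction.
\end{proof}

\section{The algebra $U_\hbar(\g)$ and $q$-realizations}

Let $I$ be a countable set. Throughout, $A=(a_{ij})_{i,j\in I}$ is a
\emph{symmetric even Borcherds--Cartan matrix}, that is,
\[
a_{ii}\in\{2,0,-2,-4,\dots\},\qquad a_{ij}=a_{ji}\in\Z_{\le0}\quad(i\ne j).
\]
An index $i$ is \emph{real} if $a_{ii}=2$, and \emph{imaginary} otherwise. For
imaginary $i$ we put $n_i=-a_{ii}/2$.

Let $L$ be a non-degenerate even lattice of at most countable rank, containing
vectors $\al_i$ with $(\al_i,\al_j)=a_{ij}$. Set $\h=\C\ot_\Z L$.

\begin{de}[\cite{Kang}]
$U_\hbar(\g)$ is the $\hbar$-adically complete and separated algebra
topologically generated by the space $\h$ and by $e_i,f_i$ $(i\in I)$, subject to
\begin{align}
&[\h,\h]=0,\quad [h,e_i]=(h,\al_i)e_i,\quad [h,f_i]=-(h,\al_i)f_i,\label{R1}\\
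&[e_i,f_j]=\delta_{ij}\frac{q^{\al_i}-q^{-\al_i}}{q-q^{-1}},\label{R2}\\
&[e_i,e_j]=0=[f_i,f_j]\quad\text{if }a_{ij}=0,\label{R3}
\end{align}
and, for real $i$ and $j\ne i$, with $m=-a_{ij}$,
\begin{equation}\label{R4}
\sum_{k=0}^{m+1}(-1)^k\begin{bmatrix}m+1\\k\end{bmatrix}e_i^{m+1-k}e_je_i^k=0
=\sum_{k=0}^{m+1}(-1)^k\begin{bmatrix}m+1\\k\end{bmatrix}f_i^{m+1-k}f_jf_i^k .
\end{equation}
\end{de}

Modulo $\hbar$ these relations define $U(\g)$, where
$\g=\mathfrak n_-\oplus\h\oplus\mathfrak n_+$ is the Borcherds algebra of $A$ with
Cartan subalgebra $\h$. Grade $\g$ by $\deg e_i=1=-\deg f_i$. We need the
Gabber--Kac theorem for Borcherds algebras (see \cite{B1},
\cite[\S\S9.11, 11.13]{Kac}) in the following form.

\begin{prop}\label{GK}
A homogeneous element of $\g$ of degree at least $2$ which commutes with all
$f_i$ is zero.
\end{prop}

\begin{de}
A \emph{$q$-realization} of $A$ consists of $L$ and $\al_i$ as above, a
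homomorphism $\hgt:L\to\Z$ with $\hgt(\al_i)=1$ for all $i$, and series
$\al_i(t)\in\h[[t^2]]$ such that
\begin{equation}\label{qreal}
\al_i(0)=\al_i,\qquad (\al_i(t),\al_j(t))=a_{ij}(t):=\frac{\sinh a_{ij}t}{\sinh t}.
\end{equation}
\end{de}

\begin{ex}\label{big}
Every $A$ has a $q$-realization. Assume $I\subset\{1,2,\dots\}$. Let $L$ have a
basis $x_i,y_i$ $(i\in I)$ with $(x_i,y_j)=\delta_{ij}$ and
$(x_i,x_j)=(y_i,y_j)=0$. Put $\hgt x_i=1$, $\hgt y_i=0$ and
\[
\al_i(t)=x_i+\tfrac12a_{ii}(t)y_i+\sum_{j<i}a_{ij}(t)y_j .
\]
Here the $\al_i$ are linearly independent and $(y_i,\al_j)=\delta_{ij}$, so $\h$
is the usual Cartan subalgebra with all degree derivations adjoined.
\end{ex}

\begin{ex}\label{mreal}
Let $L=II_{1,1}=\Z^2$, with $((x,y),(x',y'))=-xy'-x'y$. By \cite[\S\S6--7]{B3},
the monster Lie algebra $\m$ is the Borcherds algebra with Cartan subalgebra
$\C\ot L$ and simple roots $(1,n)$, $n=-1,1,2,\dots$, where $(1,n)$ is repeated
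$\dim V^\natural_{n+1}$ times. The corresponding matrix entries are $-(m+n)$. We
obtain a $q$-realization \emph{on the same lattice} by putting $\hgt(x,y)=x$ and
deforming $(1,n)$ to
\[
\Big(\cosh nt,\ \frac{\sinh nt}{\sinh t}\Big).
\]
Indeed, \eqref{qreal} is the addition formula for $\sinh(m+n)t$.

The span of the $e_i$ with $\al_i=(1,n)$ is identified with the $\M$-module
$V^\natural_{n+1}$, and the span of the corresponding $f_i$ with its dual. This
respects \eqref{R1}--\eqref{R4}, so $\M$ acts on $U_\hbar(\m)$ by automorphisms
fixing $\h$.
\end{ex}

\section{Realization of $U_\hbar(\g)$ by zero modes}

In this section we fix a $q$-realization of $A$. We first deform the lattice
vertex algebra, then introduce the auxiliary fields, and finally combine the two.

\subsection{The deformed lattice vertex algebra}
Choose a bimultiplicative map $\ve:L\times L\to\{\pm1\}$ with
$\ve(\lambda,\mu)\ve(\mu,\lambda)=(-1)^{(\lambda,\mu)}$. The lattice vertex
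algebra $V_L$ (see \cite{FLM}) is the direct sum of the Heisenberg modules
generated by vectors $e_\mu$ $(\mu\in L)$, where
\[
[h_{(k)},h'_{(l)}]=k(h,h')\delta_{k+l,0},\qquad h_{(0)}e_\mu=(h,\mu)e_\mu .
\]

We define normal ordering as follows. In an expression in $h_{(k)}$, $e_\lambda$
and $z^{\lambda_{(0)}}$, treat all symbols as commuting, with
$e_\lambda e_\mu=e_{\lambda+\mu}$. Place the $h_{(k)}$ with $k<0$ on the left and
those with $k>0$ on the right. If $p$ is a function of the $h_{(0)}$, regarded as
a function on $\h$, let $e_\lambda p$ commute with the $h_{(k)}$, $k\ne0$, and act
by
\begin{equation}\label{mid}
e_\mu\mapsto\ve(\lambda,\mu)\,p(\mu+\lambda/2)\,e_{\lambda+\mu}.
\end{equation}

Let $B$ be the free commutative differential algebra over the group algebra of
$L\oplus L$. We write the group elements as $e^\lambda\xi^{\lambda'}$. Thus
\[
B=\C[L\oplus L]\ot S\big(\C[D]\ot(\h\oplus\bar\h)\big),\qquad
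De^\lambda=\lambda e^\lambda,\quad D\xi^\lambda=\bar\lambda\xi^\lambda,
\]
where $\bar\h$ is a second copy of $\h$. It is a Hopf algebra in which the
$e^\lambda\xi^{\lambda'}$ are group-like and $\C[D]\ot(\h\oplus\bar\h)$ is
primitive. To $a\in B$ we attach a symbol $a(z)$, multiplicatively and with
$(Da)(z)=\theta a(z)$, by setting
\begin{align*}
e^\lambda(z)&=\exp\Big(-\sum_{k\ne0}\frac{\lambda_{(k)}}{k}z^{-k}\Big)
e_\lambda z^{\lambda_{(0)}},\\
\xi^\lambda(z)&=\exp\Big(\frac\hbar2\lambda_{(0)}
+\hbar\sum_{k>0}\lambda_{(k)}z^{-k}\Big).
\end{align*}
For $h\in\h$, this gives $h(z)=\sum_kh_{(k)}z^{-k}$ and
$\bar h(z)=-\hbar\sum_{k>0}kh_{(k)}z^{-k}$. Note that $\no{e^\lambda(z)}$ is the
usual operator $z^{(\lambda,\lambda)/2}Y(e_\lambda,z)$ on $V_L$.

By \cite[Lemma 2.15]{B4}, there is a unique bicharacter $r$ of $B$ with
\begin{multline}\label{r}
r(e^\lambda\xi^{\lambda'},e^\mu\xi^{\mu'})\\
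=\ve(\lambda,\mu)\,(e^{x/2}-e^{-x/2})^{(\lambda,\mu)}
\exp\Big(\frac{\hbar(\lambda',\mu)}{e^x-1}\Big)\,
q^{((\lambda',\mu)-(\lambda,\mu'))/4}.
\end{multline}
We give $B[[\hbar]]$ the structure of Proposition \ref{bichar}. Since
$r(a,b)(x)\equiv r(b,a)(-x)\bmod\hbar$, we have $\SY(x)\equiv1\bmod\hbar$.

\begin{prop}\label{module}
The operators $\no{a(z)}$ make $V_L[[\hbar]]$ a $\phi$-coordinated
$B[[\hbar]]$-module.
\end{prop}

\begin{proof}
Take $a=e^\lambda\xi^{\lambda'}$ and $b=e^\mu\xi^{\mu'}$. Moving the annihilation
operators of $a(z)$ past the creation operators of $b(w)$ produces the factor
\[
(1-w/z)^{(\lambda,\mu)}\exp\Big(\hbar(\lambda',\mu)\sum_{k>0}(w/z)^k\Big).
\]
Under \eqref{mid}, the composition of $e_\lambda p$ and $e_\mu p'$ has symbol
$\ve(\lambda,\mu)e_{\lambda+\mu}\,p(\cdot+\mu/2)\,p'(\cdot-\lambda/2)$. This
produces the factor
\[
\ve(\lambda,\mu)(z/w)^{(\lambda,\mu)/2}q^{((\lambda',\mu)-(\lambda,\mu'))/4}.
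\]
The product of the two factors is \eqref{r} with $e^x=z/w$. By Wick's theorem,
for all $a,b\in B$,
\[
\no{a(z)}\,\no{b(w)}=\sum r(a',b')\big|_{e^x=z/w}\,\no{a''(z)b''(w)},
\]
with the coefficients expanded in powers of $w/z$. Modulo a power of $\hbar$,
these coefficients become Laurent polynomials in $(z/w)^{1/2}$ after
multiplication by a power of $1-w/z$. Since
$a''(we^x)b''(w)=\big((e^{xD}a'')b''\big)(w)$, we obtain \eqref{phi}.
\end{proof}

For $i\in I$, consider the Frenkel--Jing operator
\[
X_i^\pm(z)=\no{\exp\Big(\mp\sum_{k\ne0}\frac{q^{\mp|k|/2}}{k}\,
\al_i(k\hbar)_{(k)}z^{-k}\Big)e_{\pm\al_i}z^{\pm(\al_i)_{(0)}}} .
\]

\begin{lem}\label{states}
There are $v_i^\pm\in B[[\hbar]]$ with $\no{v_i^\pm(z)}=X_i^\pm(z)$.
\end{lem}

\begin{proof}
Fix the sign, write $\al=\al_i$, and put $g(t)=e^{\mp t/2}\al_i(t)$. As
$\al_i(t)$ is even, there are $a(t),b(t)\in\h[[t]]$ with
\[
g(-t)=\al+ta(t),\qquad a(0)=\pm\al/2,\qquad g(t)-g(-t)=\mp t\al+t^2b(t).
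\]
The exponent in $X_i^\pm(z)$ is $\mp\sum_{k\ne0}g(|k|\hbar)_{(k)}z^{-k}/k$, which
equals
\begin{multline*}
\mp\sum_{k\ne0}\frac{\al_{(k)}}kz^{-k}
\mp\hbar\sum_{k\in\Z}a(k\hbar)_{(k)}z^{-k}\\
+\Big(\frac\hbar2\al_{(0)}+\hbar\sum_{k>0}\al_{(k)}z^{-k}\Big)
\mp\hbar^2\sum_{k>0}k\,b(k\hbar)_{(k)}z^{-k}.
\end{multline*}
Hence we may take
$v_i^\pm=e^{\pm\al}\xi^\al\exp\big(\mp\hbar\,a(-\hbar D)\pm\hbar\,\bar b(-\hbar D)\big)$.
\end{proof}

For an integer $a\ge0$, set
\[
p_a(y)=\prod_{s=1}^{a}\big(y^{1/2}-q^{a+1-2s}y^{-1/2}\big),\qquad
p_{-a}(y)=p_a(y)^{-1}.
\]
Then $p_a(y^{-1})=(-1)^ap_a(y)$ and $p_2(y)=y+y^{-1}-q-q^{-1}$. By \eqref{qreal},
\begin{equation}\label{ope}
\begin{split}
X_i^+(z)X_j^-(w)&=\ve(\al_i,\al_j)\,p_{-a_{ij}}(z/w)\,\no{X_i^+(z)X_j^-(w)},\\
X_j^-(w)X_i^+(z)&=\ve(\al_j,\al_i)\,p_{-a_{ij}}(w/z)\,\no{X_i^+(z)X_j^-(w)},
\end{split}
\end{equation}
expanded in $w/z$ and in $z/w$, respectively. Put $\ve_i=\ve(\al_i,\al_i)$ and
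\[
\Psi_i(x,w)=\no{X_i^+(e^xw)X_i^-(w)} .
\]

\begin{lem}\label{comm}
\textup{(1)} If $a_{ij}\le0$, then $X_i^+(z)$ and $X_j^-(w)$ commute, and their
product lies in $\Hom(V_L,V_L((z,w)))[[\hbar]]$. If $a_{ij}=0$, then $X_i^\pm(z)$
and $X_j^\pm(w)$ also commute.

\textup{(2)} The constant term in $w$ of $\Psi_i(\pm\hbar,w)$ is
$q^{\pm(\al_i)_{(0)}}$.

\textup{(3)} In $\Hom(V_L,V_L((w)))[[\hbar]]$,
\[
\Res_x\frac{\Psi_i(x,w)}{p_2(e^x)}
=\frac{\Psi_i(\hbar,w)-\Psi_i(-\hbar,w)}{q-q^{-1}} .
\]
\end{lem}

\begin{proof}
(1) For $a_{ij}\le0$, the right sides of \eqref{ope} contain the same Laurent
polynomial in $(z/w)^{1/2}$. For $a_{ij}=0$, the contraction of $X_i^\pm$ with
$X_j^\pm$ is the constant $\ve(\al_i,\al_j)=\ve(\al_j,\al_i)$.

(2) The exponent in $\Psi_i(x,w)$ is
\[
x(\al_i)_{(0)}-\sum_{k\ne0}\frac{q^{-|k|/2}e^{-kx}-q^{|k|/2}}{k}\,
\al_i(k\hbar)_{(k)}w^{-k}.
\]
The terms with $k<0$ vanish at $x=\hbar$, and those with $k>0$ vanish at
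$x=-\hbar$.

(3) The series $p_2(e^x)$ is $(x-\hbar)(x+\hbar)$ times a unit of $\C[[x,\hbar]]$,
and its derivative at $x=\pm\hbar$ is $\pm(q-q^{-1})$. Use partial fractions and
the formula $\Res_xF(x)/(x\mp\hbar)=F(\pm\hbar)$ for a power series $F$
(cf.\ \cite[\S4]{KL}).
\end{proof}

\subsection{Weyl systems}

\begin{de}
A \emph{Weyl system} for $A$ is an irreducible $\Z$-graded vertex algebra $N$ of
countable dimension, with vectors $\beta_i$ of degree $-n_i$ and $\gamma_i$ of
degree $n_i+1$ for all imaginary $i$, such that
\begin{equation}\label{weyl}
Y(\beta_i,x)\gamma_j\in\delta_{ij}x^{-1}\vac+N[[x]],
\end{equation}
and such that $Y(\beta_i,x)\beta_j$ and $Y(\gamma_i,x)\gamma_j$ lie in $N[[x]]$
whenever $i\ne j$ and $a_{ij}=0$.
\end{de}

In the notation of Example \ref{zhu}, condition \eqref{weyl} says that
\begin{equation}\label{weyl2}
[\beta_i(z),\gamma_j(w)]=\delta_{ij}\,\delta(z/w).
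\end{equation}
Every $A$ has a Weyl system, namely the tensor product of one $\beta\gamma$-system
for each imaginary index, with the prescribed degrees. For the monster we can use
$V^\natural$ itself. The lattice part of the following construction resembles the
bosonization of $\beta\gamma$-systems in \cite{FMS}.

\begin{prop}\label{moon}
Let $\Gamma=II_{1,1}\oplus A_1$. With a suitable grading,
$N=V^\natural\ot V_\Gamma$ is a Weyl system for the matrix of $\m$, in such a way
that the linear maps $e_i\mapsto\beta_i$ and $f_i\mapsto\gamma_i$ commute with
$\M$.
\end{prop}

\begin{proof}
Both factors are irreducible of countable dimension, and hence so is $N$.

For $u,v\in V^\natural_{n+1}$, define $\langle u,v\rangle$ by
$u_{(2n+1)}v=\langle u,v\rangle\vac$. This form is symmetric and $\M$-invariant,
and we claim that it is non-degenerate. Let $Q_d$ be the space of quasi-primary
vectors of weight $d$. Since $V^\natural_1=0$, we have
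$V^\natural_{n+1}=\bigoplus_{d\ge2}L_{-1}^{n+1-d}Q_d$ for $n\ge1$. For $u\in Q_d$
and $v\in Q_{d'}$, the vacuum component of $Y(u,x)v$ is
$\pm\delta_{dd'}(u,v)x^{-2d}$, where the invariant form $(\cdot,\cdot)$ is
non-degenerate on $Q_d$. Replacing $u,v$ by $L_{-1}^ku,L_{-1}^lv$ applies
$(-1)^l\partial_x^{k+l}$ to this component. So the decomposition is orthogonal
for $\langle\cdot,\cdot\rangle$, and the form is non-degenerate on each summand.

Realize $\Gamma$ as $\Z^3$ with the form $-xy'-x'y+2zz'$, and put
\[
\nu_n=(1,n^2+n+1,n),\qquad b=(0,-1,0),\qquad \mu=(0,0,-\tfrac12).
\]
Then
\[
(\nu_m,\nu_n)=-(m+n+2)-(m-n)^2,\qquad (b,\nu_n)=1,\qquad (\mu,\nu_n)=-n .
\]
Grade $N$ by $L_0+\mu_{(0)}$, which has integer eigenvalues. For $n\ge1$ and
$u,v\in V^\natural_{n+1}$, set
\[
\beta_u=u\ot e_{\nu_n},\qquad
\gamma_v=-\ve(\nu_n,\nu_n)\,v\ot b_{(-1)}e_{-\nu_n},
\]
where $\ve$ now denotes a cocycle for $\Gamma$. These vectors have degrees $-n$
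and $n+1$. For $u\in V^\natural_{m+1}$ and $v\in V^\natural_{n+1}$, we have
\begin{align*}
Y(u,x)v&=x^{-m-n-2}\big(u_{(m+n+1)}v+O(x)\big),\\
Y(e_{\nu_m},x)b_{(-1)}e_{-\nu_n}&=(b_{(-1)}-x^{-1})Y(e_{\nu_m},x)e_{-\nu_n}\\
&=-\ve(\nu_m,\nu_n)\,x^{m+n+1+(m-n)^2}\big(e_{\nu_m-\nu_n}+O(x)\big).
\end{align*}
Thus $Y(\beta_u,x)\gamma_v$ is regular for $m\ne n$, and its singular part is
$\langle u,v\rangle x^{-1}\vac$ for $m=n$. Taking dual bases of each
$V^\natural_{n+1}$ gives \eqref{weyl}. The remaining condition is vacuous, since
$a_{ij}<0$ for all imaginary $i,j$.
\end{proof}

\subsection{The main theorem}
Fix a Weyl system $N$, and set
\[
\V=(N^\phi\ot B)[[\hbar]],\qquad \W=(N\ot V_L)[[\hbar]].
\]
By Example \ref{zhu} and Propositions \ref{bichar} and \ref{module}, $\V$ is an
$\hbar$-adic quantum vertex algebra and $\W$ is a $\phi$-coordinated $\V$-module.
For imaginary $i$, define
\begin{equation}\label{P}
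P_i(y)=\Res_x\frac{e^{xy}}{p_{2n_i}(e^x)\,p_2(e^x)}\in\C[y][[\hbar]],
\end{equation}
where the denominator is inverted in $\C((x))[[\hbar]]$. For real $i$, put
$P_i=1$ and $\beta_i=\gamma_i=\vac$. For all $i$, set
\[
\mathbf e_i=\beta_i\ot P_i(D)v_i^+,\qquad
\mathbf f_i=\ve_i\,\gamma_i\ot v_i^- .
\]
Their vertex operators on $\W$ are
\[
E_i(z)=\beta_i(z)\ot P_i(\theta)X_i^+(z),\qquad
F_i(z)=\ve_i\,\gamma_i(z)\ot X_i^-(z).
\]

\begin{thm}\label{main}
The assignment
\[
h\mapsto o(\vac\ot h),\qquad e_i\mapsto o(\mathbf e_i),\qquad
f_i\mapsto o(\mathbf f_i)
\]
defines a faithful representation of $U_\hbar(\g)$ on $\W$.
\end{thm}

\begin{proof}
Write $E_i=o(\mathbf e_i)$ and $F_i=o(\mathbf f_i)$. Since
$o(\vac\ot h)=1\ot h_{(0)}$, relation \eqref{R1} is clear.

\emph{Relation \eqref{R2}.} For $i\ne j$, the fields $E_i(z)$ and $F_j(w)$ commute
by Lemma \ref{comm}(1) and \eqref{weyl2}. Let $i$ be real. Then
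$p_{-2}(y)=\sum_{k>0}[k]y^{-k}$, so \eqref{ope} gives
\begin{align*}
[E_i(z),F_i(w)]&=\sum_{k\in\Z}[k](w/z)^k\,\no{X_i^+(z)X_i^-(w)}\\
&=\frac{\delta(qw/z)\Psi_i(\hbar,w)-\delta(q^{-1}w/z)\Psi_i(-\hbar,w)}{q-q^{-1}} .
\end{align*}
Let $i$ be imaginary. By Lemma \ref{comm}(1), \eqref{weyl2}, \eqref{P} and
\eqref{ope},
\begin{align*}
[E_i(z),F_i(w)]
&=\ve_i\,\delta(z/w)\,\big(P_i(\theta)X_i^+(z)X_i^-(w)\big)\big|_{z=w}\\
&=\delta(z/w)\Res_x
\frac{p_{2n_i}(e^x)\,\Psi_i(x,w)}{p_{2n_i}(e^x)\,p_2(e^x)}\\
&=\delta(z/w)\,\frac{\Psi_i(\hbar,w)-\Psi_i(-\hbar,w)}{q-q^{-1}},
\end{align*}
where the last step is Lemma \ref{comm}(3). In both cases, taking constant terms
and using Lemma \ref{comm}(2) gives \eqref{R2}.

\emph{Relation \eqref{R3}.} If $i\ne j$ are imaginary, this follows from Lemma
\ref{comm}(1) and the definition of a Weyl system. If one of them is real, it is
the case $m=0$ of \eqref{R4}.

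\emph{Relation \eqref{R4}.} We use the fact that the Serre relations follow from
integrability (cf.\ \cite[Appendix B]{KMPY}). Let $i$ be real, $j\ne i$ and
$m=-a_{ij}$. The operators $E_i$, $F_i$ and $K=q^{(\al_i)_{(0)}}$ act only on the
factor $V_L[[\hbar]]$. By \eqref{R1} and \eqref{R2} they satisfy the relations of
$U_q(\mathfrak{sl}_2)$. Hence so do the operators
\[
T\mapsto E_iT-KTK^{-1}E_i,\qquad T\mapsto[F_i,T]K,\qquad T\mapsto KTK^{-1}
\]
of the adjoint action on $\End(V_L)[[\hbar]]$.

Let $T_0$ be any coefficient of $X_j^+(z)$, and define
$T_{k+1}=E_iT_k-q^{2k-m}T_kE_i$. By Lemma \ref{comm}(1), $T_0$ is a lowest weight
vector of weight $-m$ for the adjoint action. Therefore
\begin{equation}\label{down}
[F_i,T_k]K=[k][m+1-k]\,T_{k-1}\qquad(k\ge1).
\end{equation}
Let $V_{d,\lambda}\subset V_L$ be the subspace of conformal weight $d$ and lattice
degree $\lambda$. It is zero if $(\lambda,\lambda)>2d$. The space
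$Z=\bigoplus_{l\in\Z}V_{d,\lambda+l\al_i}[[\hbar]]$ is stable under $E_i,F_i,K$,
and it has finitely many nonzero summands because $(\al_i,\al_i)=2$. The operator
$T_k$ maps the $l$-th summand to $V_{d',\lambda+\al_j+(l+k)\al_i}[[\hbar]]$, with
$d'$ independent of $k$ and $l$. So $T_k|_Z=0$ for large $k$. The coefficient in
\eqref{down} is nonzero for $k\ge m+2$, and descending induction gives
$T_{m+1}|_Z=0$. Thus $T_{m+1}=0$.

By the $q$-binomial theorem, $T_{m+1}$ is the first sum in \eqref{R4} with
$e_i=E_i$ and $e_j=T_0$. Now $E_j$ is a sum of operators $S\ot T_0$ with
$S\in\End(N)[[\hbar]]$, and this sum is finite on each vector modulo any power of
$\hbar$. This proves the first relation in \eqref{R4}. The second follows in the
same way, with $E_i$ and $F_i$ interchanged and $K$ replaced by $K^{-1}$.

\emph{Faithfulness.} We reduce modulo $\hbar$ and work on the irreducible vertex
algebra $V=N\ot V_L$. Let $i$ be imaginary, and write $n=n_i$. The substitution
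$u=e^x-1$ in \eqref{P} gives
\[
P_i(y)\equiv\Res_u\frac{(1+u)^{y+n}}{u^{2n+2}}=\binom{y+n}{2n+1}.
\]
Since $X_i^\pm(z)\equiv z^{-n}Y(e_{\pm\al_i},z)$, we obtain
\[
E_i(z)\equiv zY\Big(\beta_i\ot\frac{L_{-1}^{2n+1}e_{\al_i}}{(2n+1)!},z\Big),
\qquad F_i(z)\equiv\ve_i\,zY(\gamma_i\ot e_{-\al_i},z),
\]
where $L_{-1}$ is the translation operator of $V_L$. For real $i$, we have
$X_i^\pm(z)\equiv zY(e_{\pm\al_i},z)$. So every generator of $\g$ acts by an
operator $a_{(0)}$, and $\g$ acts on $V$ by derivations.

The kernel of this action is an ideal, so it is spanned by $\h$-weight vectors.
These are homogeneous, because $\hgt(\al_i)=1$. Suppose that the kernel is
nonzero, and choose a nonzero homogeneous element $x$ in it with $|\deg x|$
minimal. As $\h$ acts faithfully, $\deg x\ne0$. By symmetry we may assume
$\deg x>0$. Then $[x,f_j]=0$ for all $j$, and Proposition \ref{GK} forces
$x=\sum c_ie_i$. But then $0=[x,f_j]=c_j\al_j$ for all $j$, so $x=0$. Hence $\g$
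acts faithfully, and by Lemma \ref{faithful} so does $U(\g)$.

Finally, a nonzero element of $U_\hbar(\g)$ has the form $\hbar^ku$ with
$u\notin\hbar U_\hbar(\g)$. The element $u$ acts nontrivially modulo $\hbar$, and
$\W$ is torsion-free. So $\hbar^ku$ acts nontrivially.
\end{proof}

Example \ref{big} and the $\beta\gamma$-systems now give:

\begin{coro}\label{all}
For every symmetric even Borcherds--Cartan matrix, Kang's algebra $U_\hbar(\g)$,
with the Cartan subalgebra of Example \ref{big}, embeds in the algebra of
operators on a $\phi$-coordinated module of an $\hbar$-adic quantum vertex
algebra, in such a way that its generators act as zero modes of vertex operators.
\end{coro}

For $\m$, we use Example \ref{mreal} and Proposition \ref{moon}. The vectors
$v_i^\pm$ and the series $P_i$ then depend only on the root $\al_i$, so the whole
construction commutes with $\M$.

\begin{coro}\label{monster}
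Let $\Lambda=II_{2,2}\oplus A_1$. There is an $\hbar$-adic quantum vertex algebra
with an action of $\M$, and a $\phi$-coordinated module structure on
$(V^\natural\ot V_\Lambda)[[\hbar]]$, such that zero modes of vertex operators
form a faithful $\M$-equivariant representation of $U_\hbar(\m)$.
\end{coro}

\section{Obstructions on $V_{II_{25,1}}$ and $V^\natural\ot V_{II_{1,1}}$}

In this section, we show that Corollary \ref{monster} has no counterpart on
Borcherds's original vertex algebras. An action which preserves the conformal
weight, as zero modes do, restricts to the weight-one space, so it suffices to
consider that space.

Let $M=\bigoplus_{\lambda\in L}M_\lambda$ be a weight module over $\h$ with
finite-dimensional weight spaces. We call a $U_\hbar(\g)$-module structure on
$M[[\hbar]]$ \emph{compatible} if $\h$ acts in the given way. Nothing is assumed
about the action of $e_i$ and $f_i$ modulo $\hbar$. In the proofs we extend
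scalars to $\K=\C((\hbar))$ and write $M_\lambda$ for $\K\ot M_\lambda$.

The first obstruction is in the spirit of Drinfeld's observation \cite{D} that
the adjoint representation of a simple Lie algebra need not extend to its
Yangian.

\begin{thm}\label{nofake}
Let $\g$ be the fake monster Lie algebra, with $L=II_{25,1}$. Let $M$ be either
$\g$ or the weight-one space of $V_L$. Then $M[[\hbar]]$ has no compatible
$U_\hbar(\g)$-module structure.
\end{thm}

\begin{proof}
In both cases $\dim M_0=26$, while $\dim M_\lambda=1$ if $(\lambda,\lambda)=2$,
and $M_\lambda=0$ if $(\lambda,\lambda)>2$. The real simple roots of $\g$ are the
Leech roots \cite{B2}. The vertices of a deep hole of type $E_8^3$ give $27$ of
them whose Dynkin diagram consists of three copies of affine $E_8$ (see
\cite[Chapters 23 and 27]{CS}). We let $i,j$ run over these $27$ roots.

Suppose that a compatible structure exists. Choose $0\ne v_i\in M_{\al_i}$, put
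$t_i=f_iv_i\in M_0$, and define $c_{ji}\in\K$ by $e_jt_i=c_{ji}v_j$. The matrix
$C=(c_{ji})$ pairs $27$ linear forms on $M_0$ with $27$ vectors of $M_0$, so
$\det C=0$.

Since $e_iv_i=0$, we have $c_{ii}=[2]$. For $i\ne j$ we have
$e_jt_i=f_ie_jv_i$. If $a_{ij}=0$, then $e_jv_i=0$, so $c_{ji}=0$. If
$a_{ij}=-1$, then $f_jv_i=0=f_iv_j$, and \eqref{R2} gives $f_je_jv_i=v_i$ and
$f_ie_iv_j=v_j$. As $M_{\al_i+\al_j}$ is one-dimensional, $e_iv_j=y\,e_jv_i$ for
some $y\in\K$. Applying $f_j$ gives $c_{ij}=y$, and applying $f_i$ gives
$1=yc_{ji}$. Thus $c_{ij}c_{ji}=1$.

The diagram is a forest, so $\det C$ depends only on the diagonal entries and the
products $c_{ij}c_{ji}$. Hence $\det C=\chi([2])$, where $\chi\in\C[x]$ is the
characteristic polynomial of the adjacency matrix. Since $[2]$ is transcendental
over $\C$, this is nonzero, a contradiction.
\end{proof}

This argument does not apply to $\m$, which has only one real simple root. There
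we use the imaginary root $(1,1)$.

\begin{thm}\label{nomonster}
Let $M$ be either $\m$ or the weight-one space of $V^\natural\ot V_{II_{1,1}}$,
with its natural action of $\M$. Then $M[[\hbar]]$ has no compatible
$U_\hbar(\m)$-module structure for which $g(uv)=g(u)g(v)$ holds for all
$g\in\M$, $u\in U_\hbar(\m)$ and $v\in M[[\hbar]]$.
\end{thm}

\begin{proof}
Put $\al=(1,1)$, $M_k=M_{k\al}$ and $d_k=\dim M_k$. We have
$V_2^\natural=\C\oplus P$, where $P$ is the irreducible $\M$-module of dimension
$n=196883$. In both cases $\M$ acts trivially on $M_0$, and $M_1=P\oplus Z$ with
$\M$ acting trivially on $Z$.

Write $c(k)=\dim V^\natural_{k+1}$. Then $c(-1)=1$, $c(0)=0$, and
$c(1),\dots,c(9)$ are
\begin{gather*}
196884,\quad 21493760,\quad 864299970,\quad 20245856256,\quad 333202640600,\\
4252023300096,\quad 44656994071935,\quad 401490886656000,\quad 3176440229784420.
\end{gather*}
For $M=\m$ and $k\ge1$ we have $d_k=c(k^2)$. For the weight-one space we have
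$d_k=\sum_{l\ge0}b_l\,c(k^2-l)$, where $\sum b_lx^l=\prod_{l\ge1}(1-x^l)^{-2}$, so
that
\[
(b_0,\dots,b_{10})=(1,2,5,10,20,36,65,110,185,300,481).
\]
This gives
\[
\begin{array}{c|c|c|c}
M&d_2&nd_2&d_3\\\hline
\m&20245856256&3986064917250048&3176440229784420\\
\text{weight one}&22083893872&4347943277200976&4252678690329942
\end{array}
\]
As $n^2=38762915689$, in both cases
\begin{equation}\label{ineq}
d_2<n^2,\qquad nd_2>d_3 .
\end{equation}

Suppose that a structure as in the theorem exists. Let $u_1,\dots,u_n$ be a basis
of $P$, with corresponding generators $e_1,\dots,e_n$ and dual generators
$f_1,\dots,f_n$. Define $\M$-equivariant maps
\begin{align*}
\mathsf e_k&:P\ot M_k\to M_{k+1},& u_a\ot v&\mapsto e_av,\\
\mathsf f_k&:M_k\to P\ot M_{k-1},& v&\mapsto\textstyle\sum_au_a\ot f_av .
\end{align*}
Since $(\al,k\al)=-2k$, relation \eqref{R2} says that on $P\ot M_k$,
\begin{equation}\label{rec}
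\mathsf f_{k+1}\mathsf e_k=[2k]+(1\ot\mathsf e_{k-1})\,\sigma\,(1\ot\mathsf f_k),
\end{equation}
where $\sigma$ interchanges the first two tensor factors.

By Schur's lemma, $\mathsf f_1$ vanishes on $Z$, and there are $t\in M_0$ and a
linear form $\ell$ on $M_0$ such that $\mathsf f_1(u)=u\ot t$ and
$\mathsf e_0(u\ot v)=\ell(v)u$ for $u\in P$. By \eqref{rec}, the operator
$T=\mathsf f_2\mathsf e_1$ is $[2]$ on $P\ot Z$ and $[2]+\ell(t)\sigma$ on
$P\ot P$. Its rank is at most $d_2<n^2$, so $\ell(t)=\pm[2]$. Thus $T=[2]T_0$,
where $T_0$ is defined over $\C$.

Now apply \eqref{rec} with $k=2$. It gives $\mathsf f_3\mathsf e_2=[4]+XY$, with
$X=1\ot\mathsf e_1$ and $Y=\sigma(1\ot\mathsf f_2)$. The nonzero eigenvalues of
$XY$ are those of $YX=[2]\,\sigma(1\ot T_0)$, so they lie in $[2]\,\C$. But
$[4]/[2]=q^2+q^{-2}\notin\C$. Hence $\mathsf f_3\mathsf e_2$ is invertible, and
$\mathsf e_2:P\ot M_2\to M_3$ is injective. This contradicts \eqref{ineq}.
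\end{proof}

\end{document}
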